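\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\res}{\mathbin{\upharpoonright}}

\begin{document}

\title{A short proof that the non-arithmetic degrees\\ form a degree spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Harrison-Trainor's theorem that some countable structure has copies computable from exactly the non-arithmetic sets. The main step is an operation on nested families of sets, defined by a one-line formula, which exactly inverts the operator $X \mapsto (X \oplus \varnothing')'$. The theorem follows by repeatedly applying relativizations of this operation to Wehner's family. The proof uses no infinitary logic or back-and-forth relations, and nothing deeper than Post's theorem and the recursion theorem.
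\end{abstract}

\section{Introduction}

A basic aim of computable structure theory is to determine how much computational power it takes to present a given mathematical object. For a countable structure, the answer is recorded by its \emph{degree spectrum}, the collection of Turing degrees which compute a copy of it with domain $\N$. A spectrum need not have a least element, and so a structure can capture a negative property of oracles, such as not being computable. There has been a long effort to find out which properties can be captured in this way.

Harrison-Trainor \cite{HT} recently showed that not being arithmetic is one of them, using a new method which he called unfriendly jump inversion. The method has since been carried into the transfinite by Andrews, Gonzalez, and Zhu \cite{AGZ}, and applied to the Friedman--Stanley embedding \cite{GK,GHTK} and to highness for Scott rank \cite{FRT}. As far as we know, the original argument has remained the only proof of the theorem on degree spectra. Here we give a simpler one. It keeps the strategy of \cite{HT} and replaces the machinery by one elementary equivalence, Theorem~\ref{thm:inversion}.

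The rest of the introduction defines the families we work with, states the equivalence, and compares the two proofs. Section~\ref{sec:inversion} proves the equivalence and Section~\ref{sec:spectrum} builds the structure.

\subsection{Families and enumerations}

Our notation is standard: $A \oplus B = \{2a : a \in A\} \cup \{2b+1 : b \in B\}$, the $e$th oracle machine is $\Phi_e$, and $Z' = \{x : \Phi_x^Z(x) \text{ halts}\}$. The $e$th $Z$-c.e.\ set is $W_e^Z$, and $W_{e,t}^Z$ is the finite part of it enumerated by stage $t$. We use Post's theorem in the form that a set is c.e.\ in $Y'$ if and only if it is $\Sigma^0_2$ relative to $Y$, with computable translations of indices that do not depend on $Y$.

Most of the argument concerns the $n$-families of Kalimullin and Faizrahmanov \cite{KF,FK}. These are converted into a graph only at the last step.

\begin{definition}
A \emph{$0$-family} is a subset of $\N$. An \emph{$(n+1)$-family} is a non-empty countable set of $n$-families. An array $(A_\sigma)_{\sigma \in \N^n}$ of subsets of $\N$ \emph{lists} an $n$-family, as follows.
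\begin{enumerate}
\item An array indexed by $\N^0$ lists its only entry.
\item An array indexed by $\N^{n+1}$ lists $\{\mc{F}_k : k \in \N\}$, where $\mc{F}_k$ is the $n$-family listed by the subarray $(A_{k\sigma})_{\sigma \in \N^n}$.
\end{enumerate}
A set $Y$ \emph{enumerates} $\mc{F}$, with \emph{index} $e$, if $\mc{F}$ is listed by an array $(A_\sigma)$ such that $\{\langle \sigma,m\rangle : m \in A_\sigma\} = W_e^Y$.
\end{definition}

\subsection{Friendly and unfriendly jump inversions}

The usual, or friendly, jump inversion \cite{GHKMMS} turns a structure $\mc{G}$ into one which has an $X$-computable copy exactly when $\mc{G}$ has an $X'$-computable copy. Every oracle gains one jump. The idea of \cite{HT} is to let weak oracles gain more than strong ones. A single unfriendly inversion of $\mc{G}$ has a computable copy whenever $\mc{G}$ has a $\varnothing''$-computable copy, yet for $X \geq_T \varnothing'$, an $X$-computable copy of it yields an $X'$-computable copy of $\mc{G}$.

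In \cite{HT} these are two separate properties, and it is pointed out there that the first does not relativize. Our observation is that both are instances of one rule, valid for all oracles: what is being inverted is the operator $X \mapsto (X \oplus \varnothing')'$. We prove this for families, over an arbitrary base $Z$.

\begin{restatable}{theorem}{inversion}\label{thm:inversion}
For each set $Z$ there is an operation $I_Z$, taking $n$-families to $(n+1)$-families, such that for every set $X$ and every $n$-family $\mc{F}$,
\[ X \oplus Z \text{ enumerates } I_Z(\mc{F}) \quad\Longleftrightarrow\quad (X \oplus Z')' \text{ enumerates } \mc{F}. \]
In each direction the new index can be computed from $n$ and the old index, independently of $X$, $Z$, and $\mc{F}$.
\end{restatable}

The operation codes a bit by whether or not $Z'$ is added to the family $\{Z' \cup \{x\} : x \notin Z'\}$. This is a pared-down form of the pair of bouquet graphs in \cite[Lemma~3.3]{HT}, which also differ by the presence of a least set of labels. Jump inversions of the usual kind for $n$-families appear in \cite{FK,FKMP}, and from there we take the idea of inverting a nested family member by member.

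\subsection{The non-arithmetic degrees}

Slaman \cite{Slaman} and Wehner \cite{Wehner} realized the non-computable degrees as a spectrum, and Kalimullin \cite{Kal} did the same for the non-$\Delta^0_2$ degrees. The pattern fails for the non-$\Delta^0_n$ degrees when $n \geq 3$, by a theorem of Andrews, Cai, Kalimullin, Lempp, Miller, and Montalb\'an \cite{ACKLMM}. Goncharov, Harizanov, Knight, McCoy, Miller, and Solomon \cite{GHKMMS} obtained the non-low$_n$ degrees by applying jump inversion to a relativization of Wehner's family. Greenberg, Montalb\'an, and Slaman \cite{GMS} combined transfinite versions of these structures to obtain the non-hyperarithmetic degrees, and asked about the arithmetic case. The answer is the main theorem of \cite{HT}.

\begin{restatable}[Harrison-Trainor]{theorem}{main}\label{thm:main}
The sets which compute a copy of a certain countable directed graph $\mc{M}$ are exactly the non-arithmetic sets.
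\end{restatable}

Here is why Theorem~\ref{thm:inversion} suffices. The operator $X \mapsto (X \oplus Z')'$ raises $Z$ by two jumps, but raises each of $Z', Z'', \ldots$ by only one. Apply it $n$ times, with $Z = \varnothing, \varnothing'', \ldots, \varnothing^{(2n-2)}$ in turn. Both $\varnothing$ and $\varnothing^{(n)}$ arrive at the degree of $\varnothing^{(2n)}$, while a non-arithmetic set arrives strictly above it. Wehner's family relative to $\varnothing^{(2n)}$ tells these two outcomes apart.

This plan of catching up with $\varnothing^{(n)}$ at level $2n$ is Harrison-Trainor's. To carry it out, he builds a pair of structures by a stage construction, lifts it to every finite level by inverting graphs, and bounds the complexity of an infinitary sentence separating each pair by analysing back-and-forth types \cite[Sections~2 and~3]{HT}. He then accommodates the oracle $X$ by a further Marker extension, inside which Wehner's construction is simulated on indices for $\Sigma^0_{2n+1}$ facts \cite[Section~5]{HT}. In the proof below, the pair is given by a formula and is decoded by counting two quantifiers. Since Theorem~\ref{thm:inversion} holds for every $X$, the further extension and the simulation are not needed, and Wehner's family is used as it stands. We do not treat the other applications in \cite{HT}, such as those to Scott sentences.

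\section{Unfriendly jump inversions of families}\label{sec:inversion}

Fix $Z$ and write $K = Z'$. This set is non-empty and co-infinite. Let $K_0 \subseteq K_1 \subseteq \cdots$ be its standard $Z$-computable enumeration by finite sets.

\subsection{Definition and first properties}

For $A \subseteq \N$ define
\[ I_Z(A) = \bigl\{\, \{m\} \oplus (K \cup \{x\}) \;:\; m,x \in \N, \text{ and } m \in A \text{ or } x \notin K \,\bigr\}. \]
Thus $I_Z(A)$ consists of the sets $\{m\} \oplus (K \cup \{x\})$ with $m \in \N$ and $x \notin K$, which we call \emph{decoys}, together with the sets $\{m\} \oplus K$ for $m \in A$. The decoys do not depend on $A$, and
\begin{equation}\label{eq:decode}
m \in A \Longleftrightarrow \{m\} \oplus K \in I_Z(A).
\end{equation}
For an $(n+1)$-family $\mc{F}$, define recursively $I_Z(\mc{F}) = \{I_Z(\mc{G}) : \mc{G} \in \mc{F}\}$. By \eqref{eq:decode} and induction, $I_Z$ is injective on $n$-families for each $n$.

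\begin{lemma}\label{lem:arrays}
Let $\mc{F}$ be an $n$-family. An array $(B_{\sigma i})_{\sigma \in \N^n,\, i \in \N}$ lists $I_Z(\mc{F})$ if and only if there is an array $(A_\sigma)_{\sigma \in \N^n}$ listing $\mc{F}$ such that $\{B_{\sigma i} : i \in \N\} = I_Z(A_\sigma)$ for all $\sigma$.
\end{lemma}

\begin{proof}
For $n = 0$ this is the definition. Let $n > 0$. As $I_Z$ is injective, the array lists $I_Z(\mc{F})$ if and only if we can write $\mc{F} = \{\mc{G}_k : k \in \N\}$ so that the $k$th subarray lists $I_Z(\mc{G}_k)$ for every $k$. Now apply the inductive hypothesis to each subarray.
\end{proof}

\subsection{Enumerating the inverted family}

\inversion*

\begin{proof}
It is enough to prove the case $n = 0$, including the uniformity. Indeed, we can then apply that case at every $\sigma \in \N^n$ simultaneously, and Lemma~\ref{lem:arrays} gives the general case. So fix $A \subseteq \N$. By Post's theorem, what we need are the following two claims.

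\begin{claim}
If $X \oplus Z$ enumerates $I_Z(A)$, then $A$ is $\Sigma^0_2$ relative to $X \oplus K$.
\end{claim}

\begin{proof}
Let $I_Z(A) = \{B_i : i \in \N\}$, where the $B_i$ are uniformly c.e.\ in $X \oplus Z$ and hence in $X \oplus K$. Each $B_i$ has the form $\{m\} \oplus V$ with $V \supseteq K$. So by \eqref{eq:decode},
\[ m \in A \Longleftrightarrow \exists i \, \bigl[\, 2m \in B_i \ \wedge\ \forall x \, (2x+1 \in B_i \rightarrow x \in K) \,\bigr]. \]
The right-hand side is $\Sigma^0_2$ relative to $X \oplus K$.
\end{proof}

\begin{claim}
If $A$ is $\Sigma^0_2$ relative to $X \oplus K$, then $X \oplus Z$ enumerates $I_Z(A)$.
\end{claim}

\begin{proof}
For a function $f \colon \N \to \N$, let
\[ K[f] = K \cup \{ f(s) : f(t) \in K \text{ for all } t < s \}. \]
If every value of $f$ is in $K$, then $K[f] = K$. Otherwise $K[f] = K \cup \{x\}$, where $x$ is the first value of $f$ outside $K$. When $f$ is computable in $X \oplus Z$, the set $K[f]$ is c.e.\ in $X \oplus Z$, uniformly in an index for $f$.

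Let $g_j(s) = j+s$. Because $K$ is co-infinite, the sets
\begin{equation}\label{eq:decoys}
\{m\} \oplus K[g_j] \qquad (m,j \in \N)
\end{equation}
are exactly the decoys.

Next, from the $\Sigma^0_2$ definition of $A$ we get an oracle machine $\Phi$ such that
\[ m \in A \Longleftrightarrow \Phi^{X \oplus K}(m,j) \text{ diverges for some } j. \]
Using $X \oplus Z$, compute $f_{m,j}(s)$ as follows. Run $\Phi^{X \oplus K_s}(m,j)$ for $s$ steps.
\begin{itemize}
\item If it has not halted, let $f_{m,j}(s)$ be a fixed index of a machine which always halts.
\item If it has halted, let $u$ be the least number above all of its queries to $K_s$. Let $f_{m,j}(s)$ be an index of the machine which, with oracle $Z$ and on any input, searches for $t > s$ with $K_t \res u \neq K_s \res u$ and halts if it finds one.
\end{itemize}
The second machine has the numbers $s$ and $u$ built in, so it needs no access to $X$. Since $K = Z'$, we have $f_{m,j}(s) \notin K$ if and only if the run halted and $K_s \res u = K \res u$. If this holds for some $s$, then $\Phi^{X \oplus K}(m,j)$ halts. Conversely, if $\Phi^{X \oplus K}(m,j)$ halts, then it holds for all large $s$. Therefore
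\[ K[f_{m,j}] = K \Longleftrightarrow \Phi^{X \oplus K}(m,j) \text{ diverges}. \]
It follows that each of the sets
\begin{equation}\label{eq:coding}
\{m\} \oplus K[f_{m,j}] \qquad (m,j \in \N)
\end{equation}
is either a decoy or $\{m\} \oplus K$, and that $\{m\} \oplus K$ occurs among them exactly when $m \in A$. Together, \eqref{eq:decoys} and \eqref{eq:coding} list $I_Z(A)$, and they are uniformly c.e.\ in $X \oplus Z$.
\end{proof}

In both claims the new index was obtained effectively from the old one, by a procedure which does not depend on $X$, $Z$, or $A$.
\end{proof}

\section{A structure with non-arithmetic spectrum}\label{sec:spectrum}

We can now deduce the theorem on degree spectra.

\main*

\begin{proof}
The graph will have one component for each $n$, whose job is to rule out $\varnothing^{(n)}$. The components come from the next lemma, a counterpart for families of \cite[Lemma~5.1]{HT}. The parameter $Z$ is included for the sake of the induction.

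\begin{lemma}\label{lem:levels}
For every $n$ and $Z$ there is an $(n+1)$-family $\mc{F}_n^Z$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $Z^{(n)}$ does not enumerate $\mc{F}_n^Z$;
\item if $X \nleq_T Z^{(2n)}$, then $X \oplus Z$ enumerates $\mc{F}_n^Z$, with an index which is computable from $n$ and does not depend on $X$ or $Z$.
\end{enumerate}
\end{lemma}

Assume the lemma for now. We turn families into graphs by nesting the usual coding of numbers by cycles (compare \cite{GMS}). For $m \in \N$, let $G(m)$ be a directed cycle of length $m+2$, and call one of its vertices the root. For a family $\mc{F}$ of any level, including level $0$, form $G(\mc{F})$ by taking infinitely many disjoint copies of $G(a)$ for each $a \in \mc{F}$, and adding a new root with an edge to each of their roots. Let $\mc{M}$ be the disjoint union of the graphs $G(\mc{F}_n^\varnothing)$ for $n \in \N$.

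Suppose that $X$ computes a copy of $\mc{M}$. Fix $n$, and non-uniformly fix the root $v_{\langle\rangle}$ of $G(\mc{F}_n^\varnothing)$ in this copy. Recursively, for $|\sigma| \leq n$ the vertex $v_\sigma$ has infinitely many out-neighbours, and we let $v_{\sigma i}$ be the $i$th of them in the order of $\N$. For $\sigma \in \N^{n+1}$, let $A_\sigma$ be the set of $m$ such that some out-neighbour of $v_\sigma$ lies on a simple directed cycle of length $m+2$. This array is uniformly c.e.\ in $X$ and lists $\mc{F}_n^\varnothing$. By (a), $X \nleq_T \varnothing^{(n)}$. Since $n$ was arbitrary, $X$ is not arithmetic.

Conversely, suppose that $X$ is not arithmetic. By (b), there are arrays $(A^n_\sigma)_{\sigma \in \N^{n+1}}$ listing $\mc{F}_n^\varnothing$ which are c.e.\ in $X$ uniformly in $n$ and $\sigma$. Let $\pi \colon \N \to \N$ be a computable function which takes every value infinitely often, and apply it to strings coordinatewise. For each $n$, take the tree $\N^{\leq n+1}$ with edges $\sigma \to \sigma i$. For every leaf $\sigma$ and every pair $(m,s)$ such that $m$ has entered $A^n_{\pi(\sigma)}$ by stage $s$, add a new copy of $G(m)$ and an edge from $\sigma$ to its root. By induction from the leaves, the part of this graph reachable from a string $\sigma$ is a copy of $G(\mc{G})$, where $\mc{G}$ is the family listed by $(A^n_{\pi(\sigma)\tau})_\tau$. In particular the whole graph is a copy of $G(\mc{F}_n^\varnothing)$. Its vertices and edges are $X$-computable uniformly in $n$. Taking the disjoint union and renumbering the vertices, we get an $X$-computable copy of $\mc{M}$.

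\begin{proof}[Proof of Lemma~\ref{lem:levels}]
Define
\[ \mc{F}_0^Z = \bigl\{ \{e\} \oplus F : e \in \N,\ F \text{ finite},\ F \neq W_e^Z \bigr\}, \qquad \mc{F}_{n+1}^Z = I_Z\bigl(\mc{F}_n^{Z''}\bigr). \]
We use induction on $n$, for all $Z$ at once. The base case is Wehner's theorem \cite{Wehner} in the relativized form given in \cite{GMS}, and we recall its proof for completeness.

\begin{claim}
Statements (a) and (b) hold for $n = 0$.
\end{claim}

\begin{proof}
Suppose that $Z$ enumerates $\mc{F}_0^Z$ as $\{B_i : i \in \N\}$. Given $e$, we can use $Z$ to search for an $i$ with $2e \in B_i$, and then enumerate $\{x : 2x+1 \in B_i\}$. This gives a computable function $h$ with $W_{h(e)}^Z \neq W_e^Z$ for all $e$, contrary to the recursion theorem. So (a) holds.

For (b), let $X \nleq_T Z$. Then $C = X \oplus \overline{X}$ is infinite and is not c.e.\ in $Z$. For each triple $(e,F,s)$ with $F$ finite, use $X \oplus Z$ to enumerate $\{e\} \oplus R$, where $R = \bigcup_{t \geq s} R_t$ is given by $R_s = F$ and
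\[ R_{t+1} = \begin{cases} R_t \cup \{\min(C \setminus R_t)\} & \text{if } R_t = W_{e,t}^Z, \\ R_t & \text{otherwise.} \end{cases} \]
If the first case occurred infinitely often, we would have $W_e^Z = R = F \cup C$, and $C$ would be c.e.\ in $Z$. Hence $R$ is finite, and $R = R_t \neq W_{e,t}^Z$ for all large $t$. So $R \neq W_e^Z$, and $\{e\} \oplus R \in \mc{F}_0^Z$. On the other hand, given a finite $F \neq W_e^Z$, choose $s$ such that $F \neq W_{e,t}^Z$ for all $t \geq s$. The triple $(e,F,s)$ then produces $R = F$. Thus we have listed exactly $\mc{F}_0^Z$, by one procedure for all $X$ and $Z$.
\end{proof}

\begin{claim}
If (a) and (b) hold for $n$, then they hold for $n+1$.
\end{claim}

\begin{proof}
Suppose that $Z^{(n+1)}$ enumerates $\mc{F}_{n+1}^Z$. By Theorem~\ref{thm:inversion}, $\mc{F}_n^{Z''}$ is enumerated by
\[ (Z^{(n+1)} \oplus Z')' \equiv_T Z^{(n+2)} = (Z'')^{(n)}. \]
This contradicts (a) for $n$ and $Z''$.

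Now let $X \nleq_T Z^{(2n+2)} = (Z'')^{(2n)}$. By (b) for $n$ and $Z''$, the set $X \oplus Z''$ enumerates $\mc{F}_n^{Z''}$. So does $(X \oplus Z')'$, which computes $X \oplus Z''$ by a fixed reduction. By Theorem~\ref{thm:inversion}, $X \oplus Z$ enumerates $\mc{F}_{n+1}^Z$. The new index is a fixed computable function of $n$ and the old index, which gives the required uniformity.
\end{proof}

The lemma follows by induction.
\end{proof}

With the lemma established, the proof of the theorem is finished.
\end{proof}

\end{document}
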